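# Quasi-hereditary Brauer and BMW algebras are Koszul

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $W_d(\mathbf u)$ be a cyclotomic Nazarov–Wenzl algebra (the *degenerate case*) or a cyclotomic Birman–Murakami–Wenzl algebra with $q^2\ne1$ (the *quantum case*). It has $d$ strands and admissible parameters $\mathbf u=(u_1,\dots,u_\ell)$. Level $\ell=1$ gives the Brauer algebras $\mathrm{Br}_d(2u_1+1)$ and the BMW algebras. The algebra $W_d(\mathbf u)$ is $\mathrm{End}(d)$ in the cyclotomic Brauer or Kauffman category $\mathcal B$. Put
$$A=\bigoplus_{m,n\le d}\mathrm{Hom}_{\mathcal B}(m,n),\qquad\text{so that}\quad W_d(\mathbf u)=1_dA1_d .$$

**Previous results.**

* Ehrig and Stroppel [ES1] realized the complex Brauer algebra as an idempotent truncation of a level two algebra. Using category $\mathcal O$ and their work on that level two algebra [ES2], they deduced that quasi-hereditary complex Brauer algebras are Morita equivalent to Koszul algebras.
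* Rui and Song [RSo2] extended the truncation theorem to all levels over $\mathbb C$. They computed ungraded decomposition numbers subject to a saturation condition.
* In the degenerate case, gradings also come from [Li], [GRS3], [GRSW] and [BSW]. The last paper covers all levels over algebraically closed fields of characteristic $\neq2$. A quantum analogue for $q$ not a root of unity is announced in [GRS3].
* Ungraded decomposition numbers of Brauer algebras in characteristic $p>d$ are known [Sh, LT].

I know of no earlier Koszulity theorem for these algebras in positive characteristic, in general level, or in the quantum case. Theorem A covers all three.

A positively graded quasi-hereditary algebra is *standard Koszul* if its left and right standard modules have linear projective resolutions. Such an algebra is Koszul [ADL].

**Theorem A.** *Let $k$ be any field of characteristic $\ne2$, and let the level be arbitrary. In both the degenerate and the quantum case:*

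1. *If the cyclotomic Hecke quotient $H_d$ of $W_d(\mathbf u)$ is semisimple, then $A$ has a $\mathbb Z$-grading for which it is graded Morita equivalent to a standard Koszul algebra.*
2. *Every quasi-hereditary $W_d(\mathbf u)$ has a grading for which it is graded Morita equivalent to a standard Koszul algebra.*
3. *In these cases the radical layers of all standard modules are given by the explicit recursion of Corollary 9.*

In particular, $\mathrm{Br}_d(\delta)$ is Morita equivalent to a Koszul algebra in every characteristic $p>d$, provided $\delta\ne0$ or $d$ is odd. For $0<p\le d$ it is not quasi-hereditary, so this bound is sharp for standard Koszulity. The quantum case includes roots of unity.

The truncation theorem itself also improves. The isomorphisms of [ES1, RSo2] are defined over $\mathbb C$ and involve square roots. Neither is necessary.

**Theorem B** (degenerate case). *Let $R\ni\frac12$ be a commutative ring, $\mathbf u\in R^\ell$ and $\beta\in R$. Put $Q(y)=\prod_{a}\prod_{|m|<d}(y^2-(u_a+m)^2)$ and assume that $Q(\beta)$ is a unit. In $W_d(\mathbf u,\beta)$ set*
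$$F=\prod_{r=1}^d\Bigl(1-\frac{Q(y_r)}{Q(\beta)}\Bigr),\qquad b_r=\beta+y_r .$$
*Then $F$ is an idempotent, each $b_r$ is invertible on $F$, and*
$$s_r\mapsto(-s_r+e_rb_r^{-1})F,\qquad e_r\mapsto b_{r+1}e_rb_r^{-1}F,\qquad y_r\mapsto-y_rF$$
*defines an isomorphism $W_d(-\mathbf u)\to FW_d(\mathbf u,\beta)F$.*

The proof of Theorem A deforms $A$ over $k[[t]]$ and defines degrees by the $t$-adic valuations of the norms $a^*a$. The idea of obtaining gradings from deformed seminormal forms comes from [HM, Li, EM]. The inductive construction of linear resolutions follows the pattern of [BS, CD].

## 2. Background

We treat both cases together, with the following notation.

| | degenerate | quantum |
|---|---|---|
| $\bar c$ | $-c$ | $c^{-1}$ |
| $c[m]$ | $c+m$ | $q^{2m}c$ |
| $c\{x\}$ | $c+x$ | $c\,\frac{1+x}{1-x}$ |
| $z$ | $0$ | $q-q^{-1}$ |
| $h(c)$ | $1$ | $zc$ |
| $\psi(w,c)$ | $\frac{w+c}{w-c}$ | $\frac{cw-1}{w-c}$ |
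| $\varphi(w)$, $\ell$ odd | $1+\frac1{2w}$ | $\frac1{\alpha zw}+\frac1{w^2-1}$, $\alpha=\pm1$ |
| $\varphi(w)$, $\ell$ even | $1-\frac1{2w}$ | $\frac1{\alpha zw}-\frac w{w^2-1}$, $\alpha\in\{q^{-1},-q\}$ |
| $\varphi_0(w)$ | $1-\frac1{2w}$ | $\frac\rho{zw}-\frac w{w^2-1}$ |

In the quantum case the $u_a$ are units, and $\rho=(\alpha\prod u_a)^{-1}$ is the twist parameter. Note that $\psi(\bar w,c)=\psi(w,\bar c)=\psi(w,c)^{-1}$. Put
$$\theta(w,c)=\psi(w,c[1])\,\psi(w,c[-1])\,\psi(w,c)^{-2}.$$

The category $\mathcal B$ [RSo1, GRS1] is generated by dots $y_r$, crossings $s_r$, cups $U_r$ and caps $C_r$. The last three involve strands $r$ and $r+1$, and $e_r=U_rC_r$. Its relations include $\prod_a(y_1-u_a)=0$ and
$$y_{r+1}s_r-s_ry_r=h(y_{r+1})(1-e_r),\qquad s_r^2=1+zs_r(1-e_r),\qquad y_{r+1}U_r=\bar y_rU_r. \tag{1}$$
An anti-involution $*$ fixes dots and crossings and exchanges cups with caps. We write $b\otimes1$ for $b$ with a strand added on the right.

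A *step* adds a box to an $\ell$-multipartition or removes one. Adding the box in row $i$ and column $j$ of component $a$ has *content* $c=u_a[j-i]$. Removing that box has content $\bar c$. A *path* $T=(\varnothing=T_0,T_1,\dots,T_m)$ is a sequence of steps, with contents $c_r(T)$. Standard tableaux are the paths without removals.

We use the following known facts.

**(F1) Triangular basis** [RSo1, GRS1, GRS2]. The Hom spaces are free and compatible with base change. They have bases of diagrams, each a product of a cup diagram, a Hecke basis element and a cap diagram. Let $J_n$ be the ideal generated by the $1_m$ with $m<n$. Then $1_n(\mathcal B/J_n)1_n$ is the cyclotomic Hecke algebra $H_n$, the right $H_n$-module $(\mathcal B/J_n)1_n$ is free, and
$$(\mathcal B/J_n)1_n\otimes_{H_n}1_n(\mathcal B/J_n)\cong J_{n+1}/J_n .$$
(The triangular form is stated over fields in [GRS2]. It holds over $k[[t]]$ because the Hom spaces are free and the same diagrams form bases over $k$ and $k((t))$.)

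**(F2) Spectrum** [RSi1, RSi2, GG]. For $|\lambda|=n$, let $\Delta(\lambda)=(\mathcal B/J_n)1_n\otimes_{H_n}S^\lambda$, where $S^\lambda$ is the Specht module. The cell module $1_m\Delta(\lambda)$ has a basis indexed by the paths $T$ of length $m$ ending at $\lambda$. The $y_r$ act triangularly on it, with diagonal entries $c_r(T)$.

**(F3) Bubbles** [AMR, §4], [RX, §4]. We have
$$\sum_{n\ge0}C_ry_r^nU_r\,w^{-n-1}=\Phi^{(r)}(w)-\varphi_0(w),\qquad \Phi^{(r)}(w)=\varphi(w)\prod_a\psi(w,u_a)\prod_{j<r}\theta(w,y_j).$$
The case $r=1$ is the admissibility condition on the scalars $\omega_n=C_1y_1^nU_1$.

**(F4) Quasi-heredity** [AMR, KX, RSi1, RSi2]. Over a field, $H_d$ is semisimple if and only if
$$u_a[m]\ne u_a\quad(1\le m\le d),\qquad u_a[m]\neq u_b\quad(a\ne b,\ |m|<d). \tag{SS}$$
The algebra $W_d(\mathbf u)$ is quasi-hereditary if and only if (SS) holds and either $d$ is odd or some $\omega_n\neq0$.

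Until Section 6, assume (SS) and $d\ge2$; the case $d\le1$ is trivial. By (F1), $A$ is quasi-hereditary with standard modules $\Delta(\lambda)$, $|\lambda|\le d$.

Contents over $k$ are called *residues*. The zeros of $\varphi$ are $(-1)^\ell/2$ in the degenerate case, and $\{\alpha q^{-1},-\alpha q\}$ or $\{\pm\alpha^{-1}\}$ in the quantum case. So $\varphi$ has a simple pole at a residue $i=\bar i$, and is regular at a residue $i\ne\bar i$. Moreover,
$$\operatorname{ord}_i\varphi+\operatorname{ord}_{\bar i}\varphi=\begin{cases}1&\text{if }\bar i=i[\pm1],\\0&\text{otherwise}\end{cases}\qquad(i\ne\bar i). \tag{2}$$

**Lemma 1.** *(a) Let $|\lambda|\le d$. Boxes of $\lambda$ with equal residues lie on one diagonal of one component. Boxes with residues $i$ and $i[1]$ lie on consecutive diagonals of one component.*

*(b) If $|\mu|\le d-1$, the addable and removable boxes of $\mu$ have pairwise distinct residues.*

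*Proof.* Let $m,m'$ be the diagonal indices of two such boxes. In (a), $|m-m'|\le d-1$ within a component, and $|m|+|m'|\le d-2$ for different components. In (b) the corresponding bounds are $0<|m-m'|\le d$ and $|m|+|m'|\le d-1$. Now apply (SS). ∎

## 3. The grading

### Deformation

Let $O=k[[t]]$ and $K=k((t))$. Let $A_O$ and $A_K$ be the algebras with parameters $u_a\{t\}$. A step of residue $i$ now has content $i\{t\}$ if it adds a box, and $i\{-t\}$ if it removes one. Shifting or rescaling the dots identifies the deformed Hecke algebra with $H_n\otimes O$. For $n\le d$ this is a product of matrix algebras over $O$.

By Lemma 1(b), paths of length $\le d$ are determined by their contents. By (F2), distinct standard $A_K$-modules therefore share no composition factor. BGG reciprocity shows that $A_K$ is split semisimple. It has primitive idempotents $f_T=f_T^*$ indexed by paths, and these are polynomials in the dots. The space $f_SA_Kf_T$ is a line if $S$ and $T$ have the same endpoint, and is zero otherwise. Write $a_{ST}=f_Saf_T$.

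For a residue sequence $\mathbf i$, let $1_{\mathbf i}$ be the sum of the corresponding $f_T$. Since $O$ is complete, $1_{\mathbf i}\in O[y]$, and $\Gamma_{\mathbf i}=O[y]1_{\mathbf i}$ is a complete local ring with residue field $k$. Define $x_r\in\Gamma_{\mathbf i}$ by $y_r=i_r\{x_r\}$. We view elements of $\Gamma_{\mathbf i}$ as functions on paths, so that $x_r(T)=\pm t$.

### Norms

For $a\in f_SA_Kf_T$, define $N(a)\in K$ by $a^*a=N(a)f_T$. Then $N$ is multiplicative, $N(a^*)=N(a)$, and $N(ca)=c^2N(a)$ for $c\in K$. Also $N(a)\ne0$ for $a\neq0$. Put
$$G_n=\{a\in A_K: N(a_{ST})\in kt^n\text{ for all }S,T\}.$$

Squaring is an automorphism of the group $1+tO$. Hence, in each line $f_SA_Kf_T$, the elements with norm in $k^\times t^{\mathbb Z}$ form exactly one orbit under $k^\times t^{\mathbb Z}$. It follows that $G=\bigoplus G_n$ is a graded $k[t^{\pm1}]$-algebra with $\deg t=2$, and that $K\otimes_{k[t^{\pm1}]}G=A_K$. We call the elements of the $G_n$ *homogeneous*.

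The map $*$ preserves degrees. So does $a\mapsto a\otimes1$, on objects $\le d-1$. Indeed, $a_{ST}\otimes1$ commutes with the last dot. It therefore has one component for each extension of $S$ and $T$ by a common step, and each component has norm $N(a_{ST})$.

### Norms of cups

Put $\Phi_\mu(w)=\varphi(w)\prod_c\psi(w,c)$, where $c$ runs over the deformed contents of the steps out of $\mu$. Comparing addable and removable boxes gives
$$\Phi_\nu(w)=\Phi_\mu(w)\,\theta(w,c)\quad\text{for a step $\mu\to\nu$ of content }c. \tag{3}$$
Thus $\Phi^{(r)}f_T=\Phi_{T_{r-1}}f_T$. Let $\Phi^0_\mu\in k(w)$ be the specialization of $\Phi_\mu$ at $t=0$. It is determined by the residue sequence of any path ending at $\mu$.

Let $T$ have length $r-1\le d-2$ and end at $\mu$. By (1), $(U_r)_{ST}=0$ unless $S$ is $T$ followed by a step, of content $c$ say, and its reverse. In that case (F3) gives
$$N((U_r)_{ST})=\operatorname{Res}_{w=c}\Phi_\mu(w). \tag{4}$$
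By Lemma 1(b), $\Phi_\mu$ has a simple pole at $c$.

Fix residues $i_1,\dots,i_{r-1}$ and $a$. Substitute $w=a\{x\}$ and $y_j=i_j\{x_j\}$ in $\Phi^{(r)}$, treating $x,t,x_j$ as indeterminates. Up to a unit of $k[[x,x']]$, the factor $\psi(a\{x\},b\{x'\})$ equals $(x+x')^{\delta_{a,\bar b}}(x-x')^{-\delta_{a,b}}$. Hence
$$\Phi^{(r)}(a\{x\})\,\frac{d\,a\{x\}}{dx}=g_a(x)\,p_a(x).$$
Here $g_a$ is a unit of $k[[x,t,x_1,\dots,x_{r-1}]]$, and $p_a$ is a product of integer powers of $x$, $x\pm t$ and $x\pm x_j$. The total degree of $p_a$ is $o_a=\operatorname{ord}_a\Phi^0_\mu$. So if $c=a\{\pm t\}$ in (4), evaluation at $T$ gives
$$\operatorname{Res}_{w=c}\Phi_\mu\in g_a(\pm t)\,k^\times t^{1+o_a}. \tag{5}$$

Finally, $\Phi^{(r)}(w)\Phi^{(r)}(\bar w)=\varphi(w)\varphi(\bar w)$. A homogeneous rational function that is a unit power series is constant. Therefore
$$g_a(x)\,g_{\bar a}(-x)=\chi(x)\in k[[x]]^\times,\qquad o_a+o_{\bar a}=\operatorname{ord}_a\varphi+\operatorname{ord}_{\bar a}\varphi. \tag{6}$$

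**Proposition 2.** *The $O$-algebra $A_O$ is generated by homogeneous elements.*

*Proof.* Let $A'$ be the $O$-subalgebra generated by the homogeneous elements of $A_O$. It contains $1_{\mathbf i}\in G_0$ and $x_r\in G_2$, and hence all $\Gamma_{\mathbf i}$. It is stable under $*$ and under $-\otimes1$. So it suffices to treat cups and crossings on the last two strands, numbered $r$ and $r+1$.

We use the following criterion.

(R) *Let $\sigma\in1_{\mathbf j}A_O1_{\mathbf i}$. Suppose there are units $\gamma\in\Gamma_{\mathbf j}$, $\gamma'\in\Gamma_{\mathbf i}$ and an integer $n$ with $N(\sigma_{ST})\in\gamma(S)\gamma'(T)\,kt^n$ for all $S,T$. Then $\sigma\in A'$.*

Indeed, after scaling by constants, $\gamma$ and $\gamma'$ have square roots by Hensel's lemma. Then $\gamma^{-1/2}\sigma\gamma'^{-1/2}$ lies in $A_O\cap G_n$.

By (4), (5) and (R), all cups lie in $A'$. Hence so do the caps and $e=e_r$.

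Let $s=s_r$, $\sigma=1_{\mathbf j}s1_{\mathbf i}$ and $(a,b)=(i_r,i_{r+1})$. A component $s_{ST}$ vanishes unless $S$ and $T$ agree away from vertex $r$. If $j_{r+1}\ne a$, then $y_{r+1}\otimes1-1\otimes y_r$ is a unit of $\Gamma_{\mathbf j}\otimes_O\Gamma_{\mathbf i}$, so (1) gives $\sigma\in A'$. Applying $*$ deals with the case $j_r\ne b$. We may therefore assume $(j_r,j_{r+1})=(b,a)$.

Call $T$ *closed* if $T_{r+1}=T_{r-1}$, and *open* otherwise. Let $T$ be open, with last contents $(c,c')$. Then $ef_T=0$, and (1) gives $c\neq c'$ and $sf_T=\tau f_T+s_{T'T}$. Here $T'$ has last contents $(c',c)$, and
$$\tau=\frac{h(c')}{c'-c},\qquad N(s_{T'T})=1+z\tau-\tau^2=\frac{(c'-c[1])(c'-c[-1])}{(c'-c)^2}. \tag{7}$$
We read $s_{T'T}=0$ if $T'$ does not exist.

If instead $c_r(T)=a\{x\}$ and $c_{r+1}(S)=a\{-x\}$ with $x=\pm t$, then (1) gives
$$s_{ST}=x^{-1}\zeta(x)\,(1-e)_{ST}, \tag{8}$$
where $\zeta\in k[[x]]^\times$ depends only on $a$.

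*Case 1: $b\notin\{a,\bar a\}$.* All paths are open. The norm in (7) is a unit of $\Gamma_{\mathbf i}$ times a fixed power of $x_{r+1}-x_r$. So (R) applies.

*Case 2: $b=a\ne\bar a$.* All paths are open, and $\xi=x_{r+1}-x_r$ takes the values $\pm2t$. We have $\tau=\eta/\xi$ for a unit $\eta\in\Gamma_{\mathbf i}$. Choose $\gamma\in\eta+\xi\Gamma_{\mathbf i}$ with $\gamma^2=\eta^2-z\eta\xi-\xi^2$. By (7), the off-diagonal components of $\sigma\gamma^{-1}$ have norm $-1/(4t^2)$. Its diagonal part is $\eta/(\gamma\xi)=\xi^{-1}+\gamma'$ with $\gamma'\in\Gamma_{\mathbf i}$. Thus $\sigma\gamma^{-1}-\gamma'\in A_O\cap G_{-2}$, and $\sigma\in A'$.

*Case 3: $b=\bar a\neq a$.* Suppose $\sigma_{ST}\ne0$. The $r$-th steps of $T$ and $S$ leave the same multipartition and have residues $a$ and $\bar a$. By Lemma 1(b), both add a box or both remove one. So their contents are $a\{x\}$ and $\bar a\{x\}$ with the same $x=\pm t$. Put $n=o_a+o_{\bar a}$, which is given by (2) and (6).

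If $S$ and $T$ are closed, then $(x_r,x_{r+1})=(x,-x)$ on both. By (4), (5) and (8),
$$N(s_{ST})\in\zeta(x)^2g_a(x)g_{\bar a}(x)\,kt^n .$$
If they are open, then $(x_r,x_{r+1})=(x,x)$ on both. The norm (7) is then independent of $t$, and it vanishes if $n=1$. So $N(s_{ST})\in kt^n$.

By (6), criterion (R) holds for closed and open paths simultaneously, with
$$\gamma=g_{\bar a}(-x_{r+1}),\qquad\gamma'=g_a(x_r)\,\zeta\Bigl(\frac{x_r-x_{r+1}}2\Bigr)^{2}\chi\Bigl(\frac{x_r+x_{r+1}}2\Bigr)^{-1}.$$

*Case 4: $b=a=\bar a$.* By Lemma 1(b), a multipartition of size $<d$ has at most one step of residue $a$. So all paths are closed and $\sigma$ is diagonal. The product defining $\Phi_\mu$ shows that $p_a(x)$, evaluated at $T$, is $\frac{x+x_r}{x(x-x_r)}$. Hence $e_{TT}=2g_a(x_r)f_T$, and (8) gives
$$\sigma=x_r^{-1}\zeta(x_r)\bigl(1-2g_a(x_r)\bigr).$$
By (6), $g_a(0)^2\in k$, so $g_a(0)\in k$. Thus $\sigma\in kx_r^{-1}+\Gamma_{\mathbf i}$. Since $x_r^{-1}1_{\mathbf i}$ is homogeneous, $\sigma\in A'$. ∎

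Put $\Lambda=\bigoplus_n(A_O\cap G_n)$. This is a graded $k[t]$-subalgebra of $G$. It is bounded below, so it is free of finite rank. A homogeneous basis of $\Lambda$ is $K$-linearly independent, and it spans $A_O$ by Proposition 2. Therefore $A_O=O\otimes_{k[t]}\Lambda$, and
$$A=\Lambda/t\Lambda$$
is graded. The maps $*$ and $-\otimes1$ preserve this grading.

## 4. Graded branching

Exactness and torsion-freeness for finitely generated graded $k[t]$-modules can be checked after tensoring with $O$. We use this without comment.

Let $T$ be a standard tableau of shape $\lambda$, with $|\lambda|=n$ and residue sequence $\mathbf i$. No other standard tableau has this residue sequence. So $1_{\mathbf i}$ maps to a primitive idempotent of $H_n$. By (F1), the module $(\Lambda/J_n)1_{\mathbf i}$ is torsion-free, and it is a graded form of the standard module:
$$\Delta_\Lambda(\lambda)=(\Lambda/J_n)1_{\mathbf i}\cong\Lambda f_T .$$

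This graded module does not depend on $T$. Indeed, let $T'$ be another standard tableau of shape $\lambda$. As $H_n\otimes O$ is a product of matrix algebras, a generator of $f_{T'}\Lambda f_T$ has unit norm, hence degree $0$. Right multiplication by it is the required isomorphism.

Let $\Lambda'=1_{<d}\Lambda1_{<d}$, and let $\iota_i$ be the sum of the $1_{\mathbf i}$ with last entry $i$. Using $-\otimes1:\Lambda'\to\Lambda$, define
$$E_iM=\Lambda\iota_i\otimes_{\Lambda'}1_{<d}M .$$
We define $E_i$ on $A$-modules in the same way. It sends $\Lambda1_{\mathbf i}$ to $\Lambda1_{\mathbf ii}$ when $\mathbf i$ has length $<d$.

**Lemma 3.** *For $|\mu|<d$, the module $E_i\Delta_\Lambda(\mu)$ is torsion-free, and $\mathrm{Tor}^{\Lambda'}_{>0}(\Lambda\iota_i,1_{<d}\Delta_\Lambda(\mu))=0$. The same vanishing holds over $A$.*

*Proof.* Work in the whole category $\mathcal B_O$. By (F1) and induction on $|\mu|$, the module $\Delta(\mu)$ has a resolution $P_\bullet$ by sums of summands of the $\mathcal B_O1_m$ with $m\le|\mu|$.

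Bending the last strand gives $\mathrm{Hom}(m+1,n)\cong\mathrm{Hom}(m,n+1)$, naturally in $m$. So for $n\le d$ we have $1_n\bigoplus_iE_iP_\bullet\cong1_{n+1}P_\bullet$. This complex resolves the free $O$-module $1_{n+1}\Delta(\mu)$. It therefore remains a resolution modulo $t$. ∎

For $|\mu|<d$, define
$$D_i(\mu)=-1-\operatorname{ord}_i\Phi^0_\mu .$$
Let $n_i(\mu)$ be the number of steps of residue $i$ out of $\mu$. Then
$$D_i(\mu)=\begin{cases}0&\text{if }i=\bar i,\\ n_i(\mu)-n_{\bar i}(\mu)-1-\operatorname{ord}_i\varphi&\text{if }i\ne\bar i.\end{cases} \tag{9}$$
By Lemma 1(b), $n_i\le1$ if $i=\bar i$, and $n_i+n_{\bar i}\le2$ otherwise.

**Proposition 4.** *Let $|\mu|<d$. Let $\lambda$ be obtained from $\mu$ by adding a box of residue $i$, and $\kappa$ by removing a box of residue $\bar i$. There is an exact sequence of graded $A$-modules*
$$0\to\Delta(\kappa)\langle D_i(\mu)\rangle\to E_i\Delta(\mu)\to\Delta(\lambda)\to0,$$
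*where a term is zero if its label does not exist. If both labels exist, then either $D_i(\mu)=1$, or $D_i(\mu)=0$ and the sequence splits.*

*Proof.* We work over $\Lambda$. All terms are torsion-free, so we may then reduce modulo $t$.

Let $n=|\mu|$, and let $T$ be a standard $\mu$-tableau with residue sequence $\mathbf i$. Put $g=f_{T\lambda}+f_{T\kappa}$, where $T\lambda$ and $T\kappa$ are the extended paths. The natural surjection $E_i\Delta_\Lambda(\mu)\to M:=\Lambda g$ becomes an isomorphism over $K$. By Lemma 3 it is an isomorphism. This finishes the proof if $\kappa$ does not exist.

Otherwise choose $T$ with $T_{n-1}=\kappa$, and let $T^\circ$ be $T$ without its last step. The module $M/J_{n+1}M$ is a quotient of $(\Lambda/J_{n+1})1_{\mathbf ii}=\Delta_\Lambda(\lambda)$. It also surjects onto $\Lambda f_{T\lambda}$. So it equals $\Delta_\Lambda(\lambda)$.

The submodule $J_{n+1}M$ is generated by $1_{n-1}M$, because $1_mM=0$ for all other $m\le n$. Over $O$, every morphism $n+1\to n-1$ has the form $C_n(b\otimes1)$ with $b\in\mathrm{End}(n)$. The element $bf_T$ lies in the Specht lattice of $\mu$, and only its part with last residue $\bar i$ contributes to $C_n(b\otimes1)g$. That part of the lattice is the Specht lattice of $\kappa$. It is generated by $f_T$ under $\mathrm{End}(n-1)$, which commutes with the cap.

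Hence, over $O$, the module $J_{n+1}M$ is generated by
$$C_ng=C_nf_{T\kappa}\in f_{T^\circ}A_Kf_{T\kappa}.$$
By (4) and (5), a unit multiple of this element is homogeneous of degree $D=1+\operatorname{ord}_{\bar i}\Phi^0_\kappa$. Thus $J_{n+1}M\cong\Lambda f_{T^\circ}\langle D\rangle=\Delta_\Lambda(\kappa)\langle D\rangle$.

If $i=\bar i$, then $D=0$. Otherwise, (2) gives
$$\operatorname{ord}_{\bar i}\theta(w,i)=-2-\operatorname{ord}_i\varphi-\operatorname{ord}_{\bar i}\varphi ,$$
while $\operatorname{ord}_{\bar i}\Phi_\mu^0=\operatorname{ord}_{\bar i}\varphi+n_i(\mu)-n_{\bar i}(\mu)$. In both cases $D=D_i(\mu)$, by (3) and (9).

Suppose both labels exist. Then $n_i(\mu)=2$, so $i\neq\bar i$ and $D=1-\operatorname{ord}_i\varphi\in\{0,1\}$. If $D=0$, then $\operatorname{ord}_{\bar i}\varphi=0$ by (2). The formula defining $D$ then gives $n_{\bar i}(\kappa)-n_i(\kappa)=1$, so $n_{\bar i}(\kappa)=1$. Consequently $1_{\mathbf ii}U_nC_ng$ has just one component, which is a unit multiple of $f_{T\kappa}$ by (5). So $f_{T\kappa}\in M$, and $M=\Lambda f_{T\lambda}\oplus\Lambda f_{T\kappa}$. ∎

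## 5. Linear resolutions

Let $P(\lambda)$ be the graded projective cover of $\Delta(\lambda)$, and $L(\lambda)$ its head.

**Lemma 5.** *Suppose a shift of $\Delta(\nu)$ occurs in a standard filtration of $P(\lambda)$. Then $\nu\subseteq\lambda$, $\Phi^0_\nu=\Phi^0_\lambda$, and the set of residues of $\lambda\setminus\nu$ is stable under $i\mapsto\bar i$.*

*Proof.* Let $T$ be a standard $\lambda$-tableau with residue sequence $\mathbf i$. Then $P(\lambda)$ is a summand of $A1_{\mathbf i}$, in which $\Delta(\nu)$ has multiplicity $\dim1_{\mathbf i}\Delta(\nu)$. So some path $S$ with residue sequence $\mathbf i$ ends at $\nu$. This gives $\Phi^0_\nu=\Phi^0_\lambda$.

We have $S_r\subseteq T_r$ by induction on $r$. Indeed, a box added to $S_{r-1}$ either lies in $T_{r-1}$ or is addable to it. In the latter case it is the box added by $T$, by Lemma 1(b). At step $r$, the multiset of residues of $T_r\setminus S_r$ either stays the same or gains the pair $\{i_r,\bar i_r\}$. ∎

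**Lemma 6.** *If $P(\lambda)\ne\Delta(\lambda)$, then $\lambda$ has a removable box $B$, of residue $i$ say, with $D_i(\lambda\setminus B)\ge0$.*

*Proof.* By Lemma 5 there is $\nu\subsetneq\lambda$ such that the set $X$ of residues of $\lambda\setminus\nu$ is bar-stable. For $j\in X$, let $B_j$ be the last box of $\lambda$ on the diagonal of residue $j$. This is well defined by Lemma 1(a), and $B_j\notin\nu$.

Call $j$ *south-free* if no box of $\lambda$ lies directly below $B_j$, and *east-free* if none lies directly to its right. From the shape of a Young diagram we get:

* If $j$ is not east-free, then $j[1]\in X$ and $j[1]$ is south-free.
* If $j$ is not south-free, then $j[-1]\in X$ and $j[-1]$ is east-free.

Let $Y$ be the set of $j\in X$ such that $j$ is south-free and $\bar j$ is east-free. By (SS), no nonempty set of at most $d$ residues is stable under $j\mapsto j[1]$. So there is $j\in X$ with $j[-1]\notin X$. Then also $\bar j[1]\notin X$, so $j\in Y$.

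Thus $Y\neq\varnothing$, and we may choose $j\in Y$ with $j[1]\notin Y$. By the two observations, $j$ is east-free or $\bar j$ is south-free. Put $i=j$ in the first case and $i=\bar j$ in the second. Then $B_i$ is removable, and $B_{\bar i}$ lacks its southern or its eastern neighbour in $\lambda$. Let $\mu=\lambda\setminus B_i$.

If $i=\bar i$, then $D_i(\mu)=0$. Assume $i\ne\bar i$. By Lemma 1(a), an addable box of $\mu$ of residue $\bar i$ would lie directly southeast of $B_{\bar i}$. This is impossible, as $B_{\bar i}$ lacks a neighbour. By Lemma 1(b), $\mu$ has no removable box of residue $i$. Hence $n_{\bar i}(\mu)=0$ and $n_i(\mu)\ge1$. By (9), $D_i(\mu)\ge0$ unless $\varphi(i)=0$.

If $\varphi(i)=0$, then $\bar i=i[\pm1]$. By Lemma 1(a), $B_{\bar i}$ lies directly above or directly to the left of the removable box $B_i$. It lacks its other neighbour, so it is removable from $\mu$. Thus $n_i(\mu)=2$ and $D_i(\mu)=0$. ∎

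For a graded projective $P$, let $P^\sharp$ be $\mathrm{Hom}_A(P,A)$, made into a left module by $*$. This duality reverses grading shifts.

**Lemma 7.** *We have $P(\nu)^\sharp\cong P(\nu)$. If $|\nu|<d$, then $(E_iP(\nu))^\sharp\cong E_iP(\nu)$.*

*Proof.* We have $(Af)^\sharp\cong Af^*$ for an idempotent $f$ of degree $0$. Let $\mathbf i$ be the residue sequence of a standard $\nu$-tableau. Then $A1_{\mathbf i}$ is self-dual. It is the sum of $P(\nu)$ and shifts of projectives with smaller labels. The first claim follows by induction and Krull–Schmidt. The second follows because $*$ commutes with $f\mapsto(f\otimes1)\iota_i$. ∎

Call a resolution *linear* if its $j$-th term is a sum of modules $P(\nu)\langle j\rangle$. Let $p_{\lambda\nu}(v)\in\mathbb N[v^{\pm1}]$ be the graded multiplicity of $\Delta(\nu)$ in $P(\lambda)$.

**Theorem 8.** *Every $\Delta(\lambda)$ has a linear resolution, and $p_{\lambda\nu}\in\delta_{\lambda\nu}+v\mathbb N[v]$.*

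*Proof.* We use induction on $|\lambda|$. A minimal resolution is a summand of any projective resolution. So linearity for all labels up to a given size says that the unitriangular matrix expressing these $[\Delta]$ in terms of the $[P]$ is the identity modulo $v\mathbb Z[v]$. The same then holds for its inverse $(p_{\lambda\nu})$. It therefore suffices to prove the first assertion.

Assume $P(\lambda)\ne\Delta(\lambda)$, and choose $i$ and $\mu=\lambda\setminus B$ as in Lemma 6. Let
$$Z=\{\nu:|\nu|\le|\mu|,\ \Phi^0_\nu=\Phi^0_\mu\}.$$
For $\nu\in Z$ we have $D_i(\nu)=D_i(\mu)\ge0$. By Lemma 5, the standard filtration of $P(\nu)$ and the minimal resolution of $\Delta(\nu)$ involve only labels in $Z$.

Let $\nu\in Z$. By induction, Lemma 3 and Proposition 4, the projective $E_iP(\nu)$ is filtered by standard modules with nonnegative shifts. If $P(\nu')\langle n\rangle$ is a summand of it, then so is $P(\nu')\langle-n\rangle$, by Lemma 7. This forces $n=0$.

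By Lemma 3, $E_i$ therefore takes the minimal resolution of $\Delta(\mu)$ to a linear resolution of $E_i\Delta(\mu)$. Now apply Proposition 4.

If $\kappa$ does not exist, or if $D_i(\mu)=0$, then $\Delta(\lambda)$ is a summand of $E_i\Delta(\mu)$, and we are done. Otherwise $D_i(\mu)=1$. Lift $\Delta(\kappa)\langle1\rangle\to E_i\Delta(\mu)$ to the resolutions. The mapping cone is a linear resolution of $\Delta(\lambda)$. ∎

**Proof of Theorem A(1) and (2).** Since $*$ is graded, BGG reciprocity gives $[\Delta(\nu):L(\lambda)]_v=p_{\lambda\nu}$. Hence
$$\dim_v\mathrm{Hom}_A(P(\lambda),P(\mu))=\sum_\nu p_{\lambda\nu}p_{\mu\nu}\in\delta_{\lambda\mu}+v\mathbb N[v].$$
So the basic algebra $\mathrm{End}_A(\bigoplus P(\lambda))^{\rm op}$ is positively graded, and its degree zero part is a product of copies of $k$. Its left standard modules have linear resolutions by Theorem 8. So do the right ones, by applying $*$ and Lemma 7. This proves (1).

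The algebra $A$ is the product of two factors, formed by the even and the odd objects. For $m\ge1$, the zigzag relation makes $m$ a retract of $m+2$. If some $\omega_n\ne0$, then $0$ is a retract of $2$. By (F4), a quasi-hereditary $W_d(\mathbf u)=1_dA1_d$ is therefore graded Morita equivalent to one of the two factors. This proves (2). ∎

For part (3), put $p_\lambda=\sum_\nu p_{\lambda\nu}\,\nu$ in the free $\mathbb Z[v^{\pm1}]$-module on multipartitions. Define
$$E_i\nu=(\nu\text{ plus a box of residue }i)+v^{D_i(\nu)}(\nu\text{ minus a box of residue }\bar i),$$
omitting terms that do not exist.

**Corollary 9.** *The coefficient of $v^j$ in $p_{\lambda\nu}$ is the multiplicity of $L(\lambda)$ in $\operatorname{rad}^j\Delta(\nu)/\operatorname{rad}^{j+1}\Delta(\nu)$.*

*If $\lambda$ has no removable box $B$ as in Lemma 6, then $p_\lambda=\lambda$. Otherwise choose any such box, of residue $i$, and put $\mu=\lambda\setminus B$. Then*
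$$p_\lambda=\begin{cases}E_ip_\mu-p_\kappa&\text{if }E_i\mu=\lambda+\kappa\text{ for a multipartition }\kappa,\\E_ip_\mu&\text{otherwise.}\end{cases}$$

*Proof.* A Koszul algebra is generated in degrees $0$ and $1$. So the grading filtration of a standard module over the basic algebra is its radical filtration.

The proof of Theorem 8 shows that $E_iP(\mu)$ is a sum of unshifted indecomposable projectives. Their multiplicities can be read off modulo $v$, where $p_\nu\equiv\nu$ and $E_ip_\mu\equiv E_i\mu$. ∎

For example, take $\mathrm{Br}_4(1)$ in characteristic $0$ or $p\ge5$, so that $u_1=0$. Then $p_{(2,1)}=E_1(1,1)=(2,1)+v\,(1)$, and $p_{(2,2)}=E_0\,p_{(2,1)}=(2,2)+v\,\varnothing$.

## 6. Proof of Theorem B

By base change we may take $R=\mathbb Z[\frac12][\mathbf u,\beta][Q(\beta)^{-1}]$ with indeterminate parameters. The Hom spaces of $\mathcal B(\mathbf u,\beta)$ are free, so identities can be checked over the fraction field. There the Hecke algebras are semisimple and contents separate paths. So the idempotents $f_T$ and formula (4) are available for paths of every length.

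Call a path *small* if its last component stays empty. On each object, let $F$ be the sum of the $f_T$ over small paths.

The polynomial $\pi(y)=1-Q(y)/Q(\beta)$ equals $1$ on all contents of small paths of length $\le d$. Every other path has a step of content $\beta$, where $\pi$ vanishes. So $F=\prod_r\pi(y_r)$ on objects $\le d$, and this idempotent is defined over $R$. Since $\pi(\pm\beta)=0$, the polynomial $\pi(y_r)/(\beta\pm y_r)$ inverts $\beta\pm y_r$ on $F$.

**New generators.** All operators below are applied to the image of $F$. Put
$$U'_r=b_{r+1}U_r,\qquad C'_r=C_rb_r^{-1},\qquad\sigma_r=s_r-U_rC'_r=(b_{r+1}s_r-1)b_r^{-1}.$$
The last equality follows from (1).

The operators $U_r$ and $s_r$ can take a small path to a non-small one only by producing the contents $(\beta,-\beta)$ in positions $r,r+1$. Such components are killed by $b_{r+1}$. Caps preserve smallness. So $U'_r$, $C'_r$ and $\sigma_r$ preserve the image of $F$.

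We check that $-y,-\sigma,U',C'$ satisfy the defining relations of $\mathcal B(-\mathbf u)$. Distant generators commute. The cyclotomic relation and the rule for sliding a dot around a cup are clear. In the remaining relations we number the strands locally.

*Bubbles.* Consider a step of content $c$ out of $\mu$ on a small path. Replacing $U,C$ by $U',C'$ changes the coefficient (4) to
$$\frac{\beta-c}{\beta+c}\operatorname{Res}_{w=c}\Phi^{(\mathbf u,\beta)}_\mu=\operatorname{Res}_{w=-c}\Phi^{-\mathbf u}_\mu .$$
This equality holds because $\Phi_\mu^{(\mathbf u,\beta)}(w)=\frac{w+\beta}{w-\beta}\,\Phi_\mu^{-\mathbf u}(-w)$. So the new bubbles take the values prescribed by $-\mathbf u$. In particular, (F3) gives
$$C'U'=\omega_0(-\mathbf u)=2\beta+1-\omega_0,\qquad\text{where }\omega_0=\omega_0(\mathbf u,\beta).$$

*Zigzags.* We have $C_1'U_2'=b_1C_1U_2b_1^{-1}=1$. Also $C'_2U'_1=C_2FU_1=C_2U_1=1$, because $C_2$ kills the paths with contents $(\beta,-\beta,c)$ when $c\neq\beta$.

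*Twists.* Using $sb_2=b_1s+1-e$, we get
$$\sigma U'=(b_1+1-\omega_0)U-(2\beta+1-\omega_0)U=-b_2U=-U'.$$

*Sliding a crossing.* By the zigzags and (1),
$$\sigma_2U_1'=s_2b_2U_1-U_2=b_3s_2U_1-U_1=b_3s_1U_2-U_1=\sigma_1U_2'.$$
Rotating the last two relations with the zigzags gives $C'\sigma=-C'$ and $C_1'\sigma_2=C_2'\sigma_1$.

*Coxeter relations.* First, $\sigma^2=s\sigma-UC'\sigma=(1-UC')+UC'=1$. Next, expanding the factors from left to right gives
$$\sigma_1\sigma_2\sigma_1=s_1s_2s_1-U_1C_2'-U_2C_1'-s_1U_2C_2'\sigma_1 .$$
The same formula holds with the indices $1$ and $2$ exchanged. The two right-hand sides agree, since $s_1U_2=s_2U_1$ and $C'_2\sigma_1=C_1'\sigma_2$.

*Dots.* We have
$$y_2\sigma-\sigma y_1=b_2\sigma-\sigma b_1=(b_2s-U'C')-(b_2s-1)=1-U'C'.$$

We obtain a functor which is defined over $R$ on objects $\le d$. On $\mathrm{End}(d)$ it is the map in Theorem B. Let $I$ be its image over $R$ on these objects.

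**Surjectivity.** We adapt the argument of [ES1]. The Hom spaces are spanned by Brauer diagrams with dots at the boundary. So it suffices to show that $FXF\in I$ for every undotted word $X$ in the generators that uses at most $d$ strands.

We use induction on the number of crossings. Closed loops contribute scalars and can be removed without adding crossings. So we may assume that $X$ has no loops, and use a second induction on its length. Write $X=X'g$ with $g$ a generator, so that $FX'F\in I$.

If $g=C_r$, then $gF=C_r'b_r\in I$, and $FXF=(FX'F)(gF)\in I$.

If $g=U_r$ or $g=s_r$, then $b_{r+1}gF$ equals $U_r'$ or $\sigma_rb_r+F$, and so lies in $I$. Hence $FX'b_{r+1}gF\in I$. Slide the single dot along its strand to the boundary, using (1). The result is $(\beta\pm y_j)FXF$ or $FXF(\beta\pm y_j)$, plus terms $\pm FX''F$ where $X''$ is undotted and has fewer crossings. Since $(\beta\pm y_j)F$ is invertible in $I$, we get $FXF\in I$.

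Finally, $FW_d(\mathbf u,\beta)F$ is a projective $R$-module. Its rank is the number of pairs of small paths of length $d$ with a common endpoint, which is also the rank of $W_d(-\mathbf u)$. A surjection between projective modules of the same finite rank is an isomorphism. ∎

Over $\mathbb C$, conjugating this isomorphism by $\prod_r\sqrt{b_rF}$ recovers the maps of [ES1] and [RSo2].
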